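\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\Lambda}
\newcommand{\Db}{\mathbf{D}^b(\la)}
\newcommand{\Dsg}{\mathbf{D}_{\mathrm{sg}}(\la)}
\newcommand{\K}{\mathbf{K}}
\newcommand{\KP}{\mathbf{K}^b(\mathcal{P})}
\newcommand{\KI}{\mathbf{K}^b(\mathcal{I})}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Irreducible maps and singularity categories}
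\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\la$ be a finite dimensional algebra over an arbitrary field $k$. Denote by $\KP$ and $\KI$ the subcategories of the bounded derived category $\Db$ given by the bounded complexes of projective and of injective modules. By a theorem of Happel \cite{H1}, an indecomposable object is the end term of an almost split triangle precisely when it lies in $\KP$, and the starting term precisely when it lies in $\KI$. The irreducible maps $X\to Y$ between indecomposable objects which do not come from almost split triangles are therefore those with $X\notin\KI$ and $Y\notin\KP$. We call them \emph{exotic}.

Happel, Keller and Reiten determined the exotic maps for selfinjective algebras \cite[Theorem 5.7]{HKR}. For Gorenstein algebras they found the necessary condition $X\cong\tau Y$, where $\tau$ is the derived Nakayama functor followed by $[-1]$ \cite[Proposition 5.5]{HKR}. They expressed the belief that exotic maps are scarce over every algebra. Since then, Bautista and Liu have described the Auslander--Reiten components of $\Db$ for elementary algebras with radical square zero \cite{BL}, and irreducible maps between string complexes over gentle algebras have been studied in \cite{ALP}. For general $\la$, Scherotzke showed that neither end of an exotic map lies in $\KP$ or in $\KI$ \cite[Lemma 2.9]{S}, and the shape of irreducible chain maps was investigated in \cite{GM} and \cite{BS}. We know of no earlier finiteness result for arbitrary algebras.

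Our aim is to prove a precise form of the expectation of \cite{HKR}, with no hypothesis on $\la$. We show that the target of an exotic map is, up to shift, an extension of a direct summand of $\Omega^2S$ by a perfect complex, where $S$ is simple. Hence, up to shift and isomorphism, \emph{only finitely many objects of the singularity category $\Dsg=\Db/\KP$ are targets of exotic maps}. In $\Db$ itself we show that \emph{only finitely many pairs $(X,Y)$ joined by an exotic map have prescribed dimensions $\dim H^j(Y)$}. So exotic maps are always discrete in the sense of Vossieck \cite{V}, whatever the representation type. One cannot ask for finiteness up to shift in $\Db$: this fails for a Gorenstein algebra of dimension $7$.

We also extend the classification in \cite{HKR} to two larger classes. For Gorenstein algebras, a non-invertible map $X\to Y$ between indecomposable objects with $Y\notin\KP$ is irreducible if and only if $X\cong\tau Y$, its cone is perfect, and $Y$ has a division ring of endomorphisms in $\Dsg$. For commutative algebras we list all exotic maps; a local one has such maps if and only if its socle is not contained in the square of its radical. For general $\la$ we give a necessary and sufficient condition for a map to be irreducible, but we do not obtain a list of the algebras having exotic maps.

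Section 1 recalls a duality for unbounded complexes of projective modules, a form of the Auslander--Reiten formula of Krause and Le \cite{KL}. In section 2 we use it to attach a triangle of such complexes to an irreducible map. The finiteness theorems are deduced in section 3. Section 4 treats Gorenstein algebras and contains the example, and section 5 treats commutative algebras.

\section{Preliminaries}

Modules are finitely generated left modules, and maps are composed from right to left. We write $J$ for the radical of $\la$ and $D$ for the $k$-dual. The category $\Db$ is Hom-finite and Krull--Schmidt, and the objects of $\KP$ are called perfect.

Let $\K$ be the homotopy category of all complexes of finitely generated projective modules. The functor $Z\mapsto Z^*=\Hom_\la(Z,\la)$ is a duality between $\K$ and the corresponding category for $\la^{\mathrm{op}}$, and $\nu Z=D(Z^*)$ is the Nakayama functor. We denote by $Z^{\le s}$ the quotient complex of $Z$ formed by the terms of degree at most $s$.

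A complex $Z$ is minimal if $dZ\subseteq JZ$. Every object of $\K$ is isomorphic to a minimal complex (apply $\nu$ and \cite[Appendix B]{K}). We put
\[ \tp^jZ=H^j(Z/JZ). \]
Triangles in $\K$ give long exact sequences of tops. For minimal $Z$ we have $\tp^jZ=Z^j/JZ^j$. Hence a chain map between minimal complexes is split mono, split epi or invertible in degree $j$ if its $\tp^j$ is injective, surjective or bijective, respectively.

For $X\in\Db$, let $pX$ be the minimal projective resolution and let $qX=(pDX)^*$. Then $qX$ is minimal and bounded below, and $\nu qX$ is the minimal injective resolution of $X$. Both $p$ and $q$ are fully faithful, and the essential image of $p$ consists of the complexes isomorphic to one which is bounded above with bounded cohomology. We use the same letter for a map and its image under $p$. The object $X$ lies in $\KP$ if and only if $pX$ is bounded, and in $\KI$ if and only if $qX$ is bounded.

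Let $X$ be a bounded complex of modules. The cone of $pX\to X$ is acyclic and bounded above, so every chain map to it from a complex $Z\in\K$ is null-homotopic. Therefore
\begin{equation}\label{eq:hom}
\Hom_\K(Z,pX)\cong H^0\Hom_\la(Z,X)\cong H^0(Z^*\otimes_\la X).
\end{equation}
In particular $\Hom_\K(Z,pS[-j])\cong\Hom_\la(\tp^jZ,S)$ for $S$ simple. Applying \eqref{eq:hom} to $Z^*$ and $DX$ gives
\[ \Hom_\K(qX,Z)\cong\Hom_\K(Z^*,pDX)\cong H^0D(Z^*\otimes_\la X). \]
So we have an isomorphism of finite dimensional spaces
\begin{equation}\label{eq:dual}
\Hom_\K(qX,Z)\cong D\Hom_\K(Z,pX),
\end{equation}
natural in $Z$; compare \cite{KL}.

Let $X$ be indecomposable. A map $\eta\colon qX\to pX$ will be called a \emph{connecting map} if it corresponds under \eqref{eq:dual} to a nonzero linear form on $\End(pX)$ which vanishes on the radical.

\begin{lemma}\label{AR}
Let $\eta\colon qX\to pX$ be a connecting map and let $Z\in\K$.
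\begin{enumerate}
\item[(a)] If $t\colon pX\to Z$ is not split mono, then $t\eta=0$.
\item[(b)] If $\xi\colon qX\to Z$ is nonzero, then $\eta=t\xi$ for some $t\colon Z\to pX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma=\End(pX)$ and $R=\rad\Gamma$, and let $\lambda$ be the form corresponding to $\eta$. In (a), the map $t\eta$ corresponds to $s\mapsto\lambda(st)$. This is zero since $st\in R$.

In (b), let $\mu\ne0$ be the form on $H=\Hom(Z,pX)$ corresponding to $\xi$. Take $m$ maximal with $\mu(R^mH)\neq0$, and $t\in R^mH$ with $\mu(t)\ne0$. Then $t\xi$ corresponds to the nonzero form $x\mapsto\mu(xt)$ on the division algebra $\Gamma/R$. So there is a unit $r$ with $\lambda(x)=\mu(xrt)$ for all $x$, and $\eta=rt\xi$.
\end{proof}

\section{The triangle of an irreducible map}

In this section we characterize irreducible maps by means of certain triangles in $\K$. We allow decomposable targets, since this will be needed for counting.

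\begin{proposition}\label{triangle}
Let $X$ be indecomposable, let $Y_1,\dots,Y_r$ be pairwise non-isomorphic indecomposable objects of $\Db$, and let $f_l\colon X\to Y_l$ be irreducible maps. Put $Y=\bigoplus Y_l$ and $f=(f_l)\colon X\to Y$. Then there are a triangle
\begin{equation}\label{eq:tri}
qX\xto{\pi}M\xto{w}pY\to qX[1]
\end{equation}
in $\K$ and a map $\varepsilon\colon M\to pX$ such that $\varepsilon\pi$ is a connecting map and $f\varepsilon=w$.
\end{proposition}

\begin{proof}
Choose a connecting map $\eta$, with mapping cone $u\colon pX\to E$. By Lemma \ref{AR}(a) we have $f_l=v_lu$ in $\K$ for a chain map $v_l\colon E\to pY_l$. Choose $s$ such that $pY$ vanishes in degrees $\ge s$. Then $v_l$ induces $v_l'\colon E^{\le s}\to pY_l$, and $f_l=v_l'u'$ where $u'\colon pX\to E^{\le s}$ is induced by $u$.

The complex $E^{\le s}$ is bounded above and agrees with $pX$ in low degrees, so it lies in the essential image of $p$. The map $u'$ is not split mono, since $u'\eta=0$. As $f_l$ is irreducible, $v_l'$ has a section $\sigma_l$. This chain map vanishes in degrees $\ge s$, so it is also a chain map $pY_l\to E$, and $v_l\sigma_l=1$ in $\K$.

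The matrix $(v_j\sigma_l)$ has identities on the diagonal and radical maps elsewhere, so it is invertible. Hence $(v_l)\colon E\to pY$ is split epi, and we may write $E\cong pY\oplus E'$ with $u=(f,u'')$. Complete $u''$ to a triangle $M\xto{\varepsilon}pX\xto{u''}E'\to M[1]$. The octahedral axiom, applied to $pX\to E\to E'$, gives a triangle \eqref{eq:tri} with $\varepsilon\pi=\eta$ and $w=f\varepsilon$.
\end{proof}

The converse also holds.

\begin{proposition}\label{converse}
Let $f\colon X\to Y$ be a non-invertible map between indecomposable objects. Suppose there are a triangle \eqref{eq:tri} with $w\neq0$ and a map $\varepsilon\colon M\to pX$ such that $\varepsilon\pi$ is a connecting map and $f\varepsilon=\theta w$ for an automorphism $\theta$ of $Y$. Then $f$ is irreducible.
\end{proposition}

\begin{proof}
Let $f=f''f'$ with $f'$ not split mono. Then $f'\varepsilon\pi=0$ by Lemma \ref{AR}(a), so $f'\varepsilon=tw$ for some $t$. This gives $(\theta-f''t)w=0$, so $\theta-f''t$ is not invertible. Since $\End(Y)$ is local, $f''t$ is invertible and $f''$ is split epi.
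\end{proof}

We call a triangle \eqref{eq:tri} \emph{tight} if $w$ factors through every map $\xi\colon M\to Z$ in $\K$ with $\xi\pi\neq0$. Of course $\xi$ factors through $w$ when $\xi\pi=0$. This alternative is modelled on the description of irreducible monomorphisms by their cokernels, due to Auslander and Reiten \cite[Chapter V]{ARS}.

\begin{lemma}\label{tight}
\begin{enumerate}
\item[(a)] The triangle of Proposition \ref{triangle} is tight. More precisely, if $\xi\pi\ne0$, then $w=\theta ft\xi$ for some $t\colon Z\to pX$ and some automorphism $\theta$ of $Y$.
\item[(b)] In a tight triangle, $\pi$ factors through every $\zeta\colon Z\to M$ with $w\zeta\ne0$. Hence the dual triangle
$qDY\xto{w^*}M^*\xto{\pi^*}pDX\to qDY[1]$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{AR}(b) we have $\varepsilon\pi=t\xi\pi$ for some $t$. So $\varepsilon=t\xi+t'w$ for some $t'$, and $w=ft\xi+ft'w$. As $f$ is a radical map, we can take $\theta=(1-ft')^{-1}$.

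(b) Take a triangle $Z\xto{\zeta}M\xto{\xi}Z'\to Z[1]$. Since $w\zeta\neq0$, the map $w$ does not factor through $\xi$. So $\xi\pi=0$, and $\pi$ factors through $\zeta$.
\end{proof}

\section{Finiteness}

We now show that the tight triangle of an exotic map is controlled by two simple modules. Part (a) below is a counterpart of the description of irreducible chain maps in \cite{GM}.

\begin{proposition}\label{position}
Let \eqref{eq:tri} be a tight triangle with $M$ minimal, $X\notin\KI$ and $Y\notin\KP$. There is an integer $i$ with the following properties.
\begin{enumerate}
\item[(a)] For $j<i$, the map $\tp^j\pi$ is zero and $\tp^jw$ is injective. For $j\ge i$, the map $\tp^j\pi$ is surjective and $\tp^jw$ is zero. Moreover $M^{i-1}\neq0$ and $M^i\ne0$.
\item[(b)] Let $\xi\colon M\to pS[-i]$ correspond to an epimorphism from $M^i$ to a simple module $S$. Then $\xi\pi\ne0$.
\item[(c)] For any such $S$ there are a direct summand $W$ of $\Omega^2S$ and a map $\rho\colon Y\to W[2-i]$ with perfect cone. Moreover $(pY)^{\le i-2}$ is the direct sum of $pW[2-i]$ and a bounded complex.
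\end{enumerate}
\end{proposition}

\begin{proof}
We use the long exact sequence
\[ \cdots\to\tp^jqX\to\tp^jM\to\tp^jpY\to\tp^{j+1}qX\to\cdots. \]
It shows that $\tp^jw$ is bijective for $j\ll0$ and $\tp^j\pi$ is bijective for $j\gg0$. By the hypotheses on $X$ and $Y$, the first map is nonzero for infinitely many negative $j$, and the second for infinitely many positive $j$.

Let $i$ be the least integer with $\tp^i\pi\ne0$. Choose a simple module $S_0$ and $\xi_0\colon M\to pS_0[-i]$ with $\tp^i(\xi_0\pi)\ne0$. By tightness $w=g_0\xi_0$ for some $g_0$, so $\tp^jw=0$ for $j>i$. The map $\tp^i(\xi_0\pi)$ is onto $S_0$ and $g_0\xi_0\pi=0$. Hence $\tp^ig_0=0$, and also $\tp^iw=0$. The remaining assertions on tops follow by exactness, and they imply (b).

Clearly $M^i\neq0$. Suppose $M^{i-1}=0$. Then the part of $M$ in degrees $\ge i$ is a direct summand, and the projection onto it does not annihilate $\pi$. So $w$ factors through this projection, and $\tp^jw=0$ for all $j<i$. This is a contradiction, and (a) is proved.

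For (c), write $w=g\xi$, using (b). Consider the projection $\kappa\colon M\to L=M^{\le i-2}$. Since $\tp^{i-1}w\ne0$ and $\tp^{i-1}L=0$, the map $w$ does not factor through $\kappa$. Hence $\kappa\pi=0$, so that
\[ \kappa=\rho w=\rho g\xi \]
for some $\rho\colon pY\to L$. Choose chain maps representing $\xi$ and $\rho g$, and restrict them to degrees $\le i-2$. We obtain chain maps
\[ L\to(pS[-i])^{\le i-2}\to L \]
whose composite induces the identity on all tops, and is therefore an automorphism of the minimal complex $L$. The middle term is $p(\Omega^2S)[2-i]$. It follows that $L\cong pW[2-i]$ for a direct summand $W$ of $\Omega^2S$.

In the same way, $\kappa=\rho w$ shows that $L$ is a direct summand of $(pY)^{\le i-2}$. As $\tp^j\rho$ is bijective for $j\ll0$, the complement is bounded and the cone of $\rho$ is perfect.
\end{proof}

\begin{theorem}\label{main}
Let $\la$ be any finite dimensional algebra and let $f\colon X\to Y$ be exotic. There are simple modules $S,T$ and an integer $n$ such that the following hold.
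\begin{enumerate}
\item[(a)] There are maps $S[n-1]\to X\xto{f}Y\to T[n]$ whose composite is a nonzero element of $\Ext^1_\la(S,T)$.
\item[(b)] There is a triangle $F\to Y\to W[n+1]\to F[1]$, where $F\in\KP$ and $W$ is a direct summand of $\Omega^2S$.
\item[(c)] There is a triangle $W'[n-2]\to X\to I\to W'[n-1]$, where $I\in\KI$ and $W'$ is a direct summand of $\Omega^{-2}T$.
\end{enumerate}
In particular, up to shift and isomorphism, the targets of exotic maps give only finitely many objects of $\Dsg$, and the sources give only finitely many objects of $\Db/\KI$.
\end{theorem}

\begin{proof}
Take the triangle of Proposition \ref{triangle} with $M$ minimal, and let $i$ be as in Proposition \ref{position}. Put $n=1-i$, and choose simple quotients $S$ of $M^i$ and $T$ of $M^{i-1}$. Then (b) is Proposition \ref{position}(c).

Since $\tp^{i-1}w$ is injective, there is $h\colon Y\to T[1-i]$ with $hw\ne0$. By Lemma \ref{tight}(a) we have $w=\theta ft\xi$ with $t\colon S[-i]\to X$. So $(h\theta)ft\ne0$, which is (a).

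The dual triangle is tight by Lemma \ref{tight}(b). The least $j$ with $\tp^jw^*\ne0$ is $1-i$, and $DT$ is a quotient of $(M^{i-1})^*$. So Proposition \ref{position}(c) gives a map $DX\to W''[1+i]$ with perfect cone, where $W''$ is a direct summand of $\Omega^2DT$. Applying $D$ yields (c).

Finally, the modules $\Omega^2S$ and $\Omega^{-2}T$ have only finitely many direct summands up to isomorphism.
\end{proof}

Next we bound the number of neighbours of an object. For $S$ simple, count with multiplicity the indecomposable summands of $\Omega^2S$ of infinite projective dimension. Let $c(\la)$ be the maximum of these numbers.

\begin{proposition}\label{valency}
Up to isomorphism, the exotic maps with a given source have at most $c(\la)$ targets, and those with a given target have at most $c(\la^{\mathrm{op}})$ sources.
\end{proposition}

\begin{proof}
Let $X\to Y_l$, $1\le l\le r$, be exotic maps with pairwise non-isomorphic targets. By Propositions \ref{triangle} and \ref{position} and Lemma \ref{tight},
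\[ \bigoplus_{l=1}^r(pY_l)^{\le i-2}\cong pW[2-i]\oplus F, \]
where $F$ is perfect and $W$ is a direct summand of some $\Omega^2S$. None of the $r$ summands on the left is perfect. The Krull--Schmidt property of $\Db$ gives $r\le c(\la)$. The second statement follows by duality.
\end{proof}

Objects of $\Db$ which are isomorphic in $\Dsg$ may well occur in continuous families. The next result shows that this does not happen for the ends of exotic maps.

\begin{theorem}\label{discrete}
Let $\la$ be any finite dimensional algebra and let $(h_j)_{j\in\mathbb Z}$ be a sequence of integers. Up to isomorphism, there are only finitely many pairs $(X,Y)$ which admit an exotic map $X\to Y$ and satisfy $\dim_kH^j(Y)=h_j$ for all $j$.
\end{theorem}

\begin{proof}
We may assume that $h_j=0$ outside an interval $[a,b]$. By Proposition \ref{valency} it suffices to bound the number of targets. Let $Y_1,\dots,Y_r$ be pairwise non-isomorphic targets with the given dimensions. For each $l$, choose an exotic map ending at $Y_l$ and its tight triangle, with maps $\pi_l$ and $w_l\colon M_l\to pY_l$. Choose also $\xi_l\colon M_l\to pS_l[-i_l]$ as in Proposition \ref{position}.

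By the proof of Theorem \ref{main}(a), there are nonzero maps $S_l[-i_l]\to Y_l$ and $Y_l\to T_l[1-i_l]$ with $T_l$ simple. This forces $a\le i_l\le b+1$. So it is enough to bound $r$ when all $i_l$ equal $i$ and all $S_l$ equal $S$. Put $G=\bigoplus Y_l$ and $R=\rad\End(G)$.

We first show that $R^N=0$ for some $N$ depending only on $\la$ and $(h_j)$. Let $P=pY_l$ and $C^j=\Coker d_P^{j-1}$. Then $P^j$ is the projective cover of $C^j$, and $\dim C^j\le h_j+\dim P^{j+1}$. By descending induction, the total dimension of the complex
\[ \widetilde Y_l=(C^a\to P^{a+1}\to\cdots\to P^b) \]
is at most a number $\ell$ depending only on $\la$ and $(h_j)$. This complex is isomorphic to $Y_l$ in $\Db$, and every map $Y_l\to Y_m$ is represented by a chain map $\widetilde Y_l\to\widetilde Y_m$. Its differential has image in the radical, so by Nakayama's lemma it has no nonzero acyclic summand. Hence it is an indecomposable complex.

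Complexes in degrees $[a,b]$ are modules over a finite dimensional algebra. The Harada--Sai lemma \cite[Chapter VI]{ARS} says that a composite of $2^\ell-1$ non-isomorphisms between indecomposable modules of length at most $\ell$ is zero. So we can take $N=2^\ell-1$.

Now consider the $\End(G)$-module $H=\Hom(S[-i],G)$. By tightness, for each $l$ there is $g_l\colon S[-i]\to Y_l$ with $g_l\xi_l=w_l$. Among these choose $g_l\in R^{s(l)}H$ with $s(l)$ as large as possible. Then $0\le s(l)<N$.

Fix $s$, and let $j\neq l$ belong to $\mathcal L=\{l\mid s(l)=s\}$. If $g_j\xi_l\pi_l\ne0$, then $w_l=tg_j\xi_l$ for some $t\colon Y_j\to Y_l$. This $t$ lies in $R$, so $tg_j\in R^{s+1}H$, contrary to the choice of $g_l$. Hence $g_j\xi_l=t_{jl}w_l$ for some radical map $t_{jl}\colon Y_l\to Y_j$. With $t_{ll}=1$, the matrix $(t_{jl})$ is invertible, and the composite
\[ \bigoplus_{l\in\mathcal L}M_l\xto{(\xi_l)}pS[-i]\xto{(g_j)}\bigoplus_{j\in\mathcal L}pY_j \]
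equals $(t_{jl})\circ\bigoplus w_l$. By Proposition \ref{position}(a) it is injective on $\tp^{i-1}$. So the direct sum of the nonzero modules $\tp^{i-1}M_l$, $l\in\mathcal L$, embeds in $\Omega S/J\Omega S$. If $e$ is the length of this module, we get $|\mathcal L|\le e$, and therefore $r\le Ne$.
\end{proof}

\section{Gorenstein algebras}

Throughout this section $\la$ is Gorenstein. Then $\KP=\KI$, and $\tau=(D\la\otimes^L_\la-)[-1]$ is an autoequivalence of $\Db$ preserving this subcategory \cite{H2}. The inverse of $\tau[1]$ is $\RHom(D\la,-)$.

If $Z\in\K$ is exact in low degrees, the complexes $Z^{\le s}$ define an object $Z_{\sg}$ of $\Dsg$, independent of $s$ and functorial in $Z$. We need the following results of Buchweitz \cite{B}.
\begin{enumerate}
\item[(B1)] If $M\in\K$ is acyclic, then so is $\nu M$.
\item[(B2)] Each $Y\in\Db$ has a complete resolution, that is, a map $w\colon M\to pY$ with $M\in\K$ acyclic and $\tp^jw$ bijective for $j\ll0$.
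\item[(B3)] If $M$ is acyclic, and $Z$ is acyclic or in the image of $p$, then $\Hom_\K(M,Z)\to\Hom_{\Dsg}(M_{\sg},Z_{\sg})$ is bijective.
\end{enumerate}

The necessity of condition (a) below is \cite[Proposition 5.5]{HKR}. We obtain it again along the way.

\begin{theorem}\label{gor}
Let $\la$ be Gorenstein, and let $f\colon X\to Y$ be a non-invertible map between indecomposable objects of $\Db$ with $Y\notin\KP$. Then $f$ is irreducible if and only if
\begin{enumerate}
\item[(a)] $X\cong\tau Y$,
\item[(b)] the cone of $f$ is perfect, and
\item[(c)] $\End_{\Dsg}(Y)$ is a division ring.
\end{enumerate}
In this case every nonzero map starting at $Y$ in $\Dsg$ is split mono.
\end{theorem}

\begin{proof}
Let $f$ be irreducible. Almost split triangles in $\Db$ have perfect terms, so $f$ is exotic. Consider its tight triangle \eqref{eq:tri}. The complex $qX=\Hom_\la(D\la,\nu qX)$ represents $\RHom(D\la,X)$. So it has bounded cohomology and is indecomposable in the derived category. Hence $M$ has bounded cohomology, and there is a quasi-isomorphism $\zeta\colon Z\to M$ with $Z\in\K$ bounded above.

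Since $\tp^j\pi\neq0$ for arbitrarily large $j$, the map $\pi$ does not factor through $\zeta$. Lemma \ref{tight}(b) gives $w\zeta=0$. Thus $w$ vanishes in the derived category, and there $\RHom(D\la,X)\cong M\oplus Y[-1]$. It follows that $M$ is acyclic and $X\cong\tau Y$. Also $w$ is a complete resolution, so $w_{\sg}$ is invertible.

By (B2) and (B3), a nonzero map starting at $Y$ in $\Dsg$ is isomorphic to $\xi_{\sg}$ for some nonzero $\xi\colon M\to M'$ with $M'$ acyclic. As $\Hom_\K(pY,M')=0$, the map $\xi$ does not factor through $w$. So $w$ factors through $\xi$, and $\xi_{\sg}$ is split mono. This proves the last assertion, and hence (c).

The equation $w=f\varepsilon$ shows that $f_{\sg}$ is split epi. By (a) and (c), the endomorphism ring of $X$ in $\Dsg$ is a division ring as well. So $f_{\sg}$ is invertible, which is (b).

Conversely, assume (a), (b) and (c). Complete a complete resolution of $Y$ to a triangle $B\xto{\pi}M\xto{w}pY\to B[1]$ with $B$ minimal. Then $B$ is bounded below. By (B1), the complex of injectives $\nu B$ is quasi-isomorphic to $\nu pY[-1]$, that is, to $X$. Hence we may take $B=qX$.

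We have $w\ne0$. Also $\pi\ne0$, since otherwise the nonzero acyclic complex $M$ would be a direct summand of $pY$. By Lemma \ref{AR}(b) there is $\varepsilon\colon M\to pX$ such that $\varepsilon\pi$ is a connecting map. By Lemma \ref{AR}(a) we get $f\varepsilon\pi=0$, so $f\varepsilon=\theta w$ with $\theta\in\End(Y)$. Now $\varepsilon_{\sg}\ne0$ by (B3) and $f_{\sg}$ is invertible by (b), so $\theta_{\sg}\neq0$. By (c), $\theta$ is not nilpotent, so it is an automorphism. Proposition \ref{converse} shows that $f$ is irreducible.
\end{proof}

\begin{corollary}
Let $\la$ be Gorenstein and let $Y\notin\KP$ be indecomposable. In the quiver of irreducible maps of $\Db$, the component of $Y$ is either a single vertex or a line
\[ \cdots\to\tau Y\to Y\to\tau^{-1}Y\to\cdots \]
with pairwise distinct vertices, all isomorphic in $\Dsg$. The vertices on such lines give only finitely many objects of $\Dsg$ up to shift.
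\end{corollary}

\begin{proof}
No irreducible map joins a perfect to a non-perfect indecomposable object, since it would come from an almost split triangle. Now apply Theorems \ref{gor} and \ref{main} and the autoequivalence $\tau$. If two vertices of the line coincided, we would get a nilpotent endomorphism of a non-perfect object which is invertible in $\Dsg$.
\end{proof}

For connected selfinjective $\la$, the last assertion of Theorem \ref{gor} produces an almost split sequence with projective middle term. This forces $J^2=0$ \cite[Chapter X]{ARS}, which is the restriction found in \cite[Theorem 5.7]{HKR}.

The following example shows that $\Dsg$ cannot be replaced by $\Db$ in the last statement of Theorem \ref{main}.

\begin{example}
Let $R=k[x]/(x^2)$ and $\la=\left(\begin{smallmatrix}R&R^2\\0&k\end{smallmatrix}\right)$. A $\la$-module is a pair $(U,V)$ consisting of an $R$-module and a vector space, together with a linear map $V\to\Hom_R(R^2,U)$. The indecomposable projective and injective modules are
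\[ P_0=(R,0),\quad P_1=(R^2,k),\quad I_0=(R,\Hom_R(R^2,R)),\quad I_1=(0,k). \]
If $U$ is free, then the first syzygy of $(U,V)$ is a sum of copies of $P_0$, and the first cosyzygy is a sum of copies of $I_1$. Hence $\la$ is Gorenstein.

Let $Y=(k,0)$. The doubly infinite complex $\cdots\xto{x}P_0\xto{x}P_0\xto{x}\cdots$ is a complete resolution of $Y$. So $Y$ is not perfect, and $\End_{\Dsg}(Y)=k$ by (B3) and \eqref{eq:hom}. The complex $\nu pY=(\cdots\xto{x}I_0\xto{x}I_0)$ is a resolution of $N=I_0/xI_0$, so $\tau Y=N[-1]$.

Let $E\subset I_0$ be the submodule $(R,V)$, where $V$ is spanned by the two coordinate projections. There is an exact sequence $0\to Y\to E\to N\to0$, and $E$ is perfect. By Theorem \ref{gor}, the resulting map $f\colon\tau Y\to Y$ is exotic. So are all the maps $\tau^mf$.

On dimension vectors, $\tau[1]$ sends $(2,0)$ to $(2,4)$ and $(4,1)$ to $(0,1)$. Its matrix is therefore $\left(\begin{smallmatrix}1&-4\\2&-7\end{smallmatrix}\right)$, with eigenvalues $-3\pm2\sqrt2$. No nonzero power of this matrix has eigenvalue $\pm1$. Hence the objects $\tau^mY$ are pairwise non-isomorphic even up to shift.
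\end{example}

\section{Commutative algebras}

In this section we find all exotic maps over commutative algebras. We begin with a lemma valid for arbitrary $\la$.

Let $X\to Y$ be exotic, and put $A=pY[-1]$ and $B=qX$. Rotating the tight triangle gives a chain map $\varphi\colon A\to B$ with cone $M$. By Proposition \ref{position}(a) we have
\begin{equation}\label{eq:phi}
\begin{gathered}
\varphi^j\text{ is split epi for }j<i,\qquad \varphi^j\text{ is split mono for }j>i,\\
A^i\ne0,\qquad B^i\neq0.
\end{gathered}
\end{equation}
Let $a$ be the least degree with $B^a\ne0$ and $b$ the greatest degree with $A^b\ne0$. Then $a\le i\le b$.

\begin{lemma}\label{cross}
Let $j\le a$ and $l\ge b$. Let $x\in A^j$ and $\gamma\in(B^l)^*$ be cycles of $A$ and $B^*$. If $j=l$, assume that $\gamma\varphi(x)=0$. Then $x$ or $\gamma$ is a boundary.
\end{lemma}

\begin{proof}
Extend $\gamma$ by zero to the other degrees. We represent $M[-1]$ by the complex $N$ with $N^s=A^s\oplus B^{s-1}$ and $d(y,z)=(dy,\varphi y-dz)$. Up to sign, $\pi[-1]$ is the inclusion $\iota\colon B[-1]\to N$ and $w[-1]$ is the projection $\omega\colon N\to A$. Both are nonzero in $\K$.

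Define a complex $Z=A\oplus\la e\oplus\la e'$, with $e$ in degree $j-1$ and $e'$ in degree $l+1$, by
\[ d_Ze=x,\qquad d_Ze'=0,\qquad d_Zy=dy+\gamma\varphi(y)e'\quad(y\in A). \]
The hypotheses give $d_Z^2=0$, and $\xi(y,z)=y+\gamma(z)e'$ is a chain map $N\to Z$. By tightness there are two cases.

Suppose that $\xi\iota=0$ in $\K$. Then there is a graded map $h\colon B\to Z$ of degree zero with $\gamma(z)e'=d_Zh(z)-h(dz)$. Since $B^{j-1}=0$, we can write $h=h_A+h'e'$ with $h_A\colon B\to A$. Comparing components, we see that $h_A$ is a chain map and $\gamma(1-\varphi h_A)=-h'd$. The ring $\End_\K(B)$ is local, and $\varphi$ is not split epi since $\iota\ne0$. So $1-\varphi h_A$ is an automorphism of $B$, and $\gamma$ is a boundary.

Otherwise $\omega=t\xi$ in $\K$ for a chain map $t\colon Z\to A$. As $A^{l+1}=0$, we have $t(e')=0$. So the restriction $t_A$ of $t$ to $A$ is a chain map, and $\omega=t_A\omega$ in $\K$. Since $\End_\K(A)$ is local and $\omega\ne0$, the map $t_A$ is an automorphism. Now $t_A(x)=dt(e)$ is a boundary, and hence so is $x$.
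\end{proof}

A commutative algebra is a product of local ones, and a field has no exotic maps. So let $\la$ be commutative and local, with $J\ne0$ and residue field $K$. Then $K$ lies neither in $\KP$ nor in $\KI$. For $c\in\Hom_\la(J,K)=\Ext^1_\la(K,K)$, let $f_c\colon K[-1]\to K$ be the corresponding map.

\begin{theorem}\label{comm}
Let $\la$ be commutative and local, with $J\neq0$. Up to isomorphism and shift, the exotic maps in $\Db$ are exactly the maps $f_c$ with $c(\soc\la)\ne0$. In particular, exotic maps exist if and only if $\soc\la\not\subseteq J^2$.
\end{theorem}

\begin{proof}
Let $X\to Y$ be exotic, and keep the notation above. The differential of a minimal complex now annihilates the socle of each term. We claim that $H^a(A)\ne0$.

Since $B^{a-1}=0$, it suffices to find a cycle $x\in A^a$ with $\varphi x\ne0$. If $a<i$, then $\varphi^a$ is split epi, and we find such an $x$ in $\soc A^a$. If $a=i$ and $\varphi^a\ne0$, choose $x$ with $0\ne\varphi x\in\soc B^a$. Then $\varphi dx=d\varphi x=0$, and $dx=0$ by \eqref{eq:phi}. If $a=i$ and $\varphi^a=0$, then \eqref{eq:phi} gives $d_A^a=0$, and $H^a(A)\ne0$ by minimality. This proves the claim.

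The map $\varphi^*\colon B^*\to A^*$ satisfies \eqref{eq:phi} with $-i$ in place of $i$. So the same argument gives $H^{-b}(B^*)\ne0$.

Lemma \ref{cross} now shows that $a=b$, that $H^j(A)=0$ for $j<a$, and that $H^{-l}(B^*)=0$ for $l>a$. Thus $Y\cong U[1-a]$ and $X\cong DV[-a]$ for the indecomposable modules $U=H^a(A)$ and $V=H^{-a}(B^*)$. The formula $\langle x,\gamma\rangle=\gamma\varphi(x)$ defines a $\la$-bilinear map $U\times V\to\la$. By the lemma, $\langle x,\gamma\rangle\ne0$ whenever $x\neq0$ and $\gamma\neq0$. Taking $0\neq\gamma\in\soc V$, we get $\langle JU,\gamma\rangle=0$, so $JU=0$ and $U\cong K$. Likewise $V\cong K$. Hence our map is a shift of some $f_c$.

As in \cite[Proposition 6.3]{HKR}, we factor $f_c$ as $K[-1]\to J\xto{c}K$. The first map is not split mono, so $c$ is split epi. Therefore $c(\soc\la)\ne0$.

Conversely, let $z\in\soc\la$ with $c(z)\ne0$. We have $(pK)^0=(qK)^0=\la$. Since $zJ=0$, multiplication by $z$ in degree zero is a chain map $pK\to qK$. Its cone is the minimal complex
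\[ M=(\cdots\to(pK)^{-1}\to\la\xto{z}\la\to(qK)^1\to\cdots), \]
with $z$ going from degree $-1$ to degree $0$. It sits in a triangle $qK\xto{\pi}M\xto{w}pK[1]\to qK[1]$.

Let $\varepsilon\colon M\to pK$ correspond to the projection $M^0=\la\to K$. Then $\varepsilon\pi\ne0$, and this is a connecting map because $\End(K)$ is a field. Under the identification $\Hom_\K(M,pK[1])\cong\Hom_\la(\tp^{-1}M,K)=K$, the maps $w$ and $f_c[1]\varepsilon$ correspond to $\pm1$ and $\pm c(z)$. So they differ by an automorphism of $K[1]$, and $f_c$ is irreducible by Proposition \ref{converse}.
\end{proof}

\begin{thebibliography}{HKR}

\bibitem[ALP]{ALP} K. K. Arnesen, R. Laking and D. Pauksztello, \emph{Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra}, J. Algebra 467 (2016).

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

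\bibitem[BL]{BL} R. Bautista and S. Liu, \emph{The bounded derived categories of an algebra with radical squared zero}, arXiv:1610.06115.

\bibitem[BS]{BS} R. Bautista and M. J. Souto Salorio, \emph{Irreducible morphisms in the bounded derived category}, J. Pure Appl. Algebra 215 (2011).

\bibitem[B]{B} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[GM]{GM} H. Giraldo and H. Merklen, \emph{Irreducible morphisms of categories of complexes}, J. Algebra 321 (2009).

\bibitem[H1]{H1} D. Happel, \emph{Auslander--Reiten triangles in derived categories of finite-dimensional algebras}, Proc. Amer. Math. Soc. 112 (1991).

\bibitem[H2]{H2} D. Happel, \emph{On Gorenstein algebras}, in: Representation theory of finite groups and finite-dimensional algebras, Progr. Math. 95, Birkh\"auser, 1991.

\bibitem[HKR]{HKR} D. Happel, B. Keller and I. Reiten, \emph{Bounded derived categories and repetitive algebras}, arXiv:math/0702302.

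\bibitem[K]{K} H. Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. 141 (2005).

\bibitem[KL]{KL} H. Krause and J. Le, \emph{The Auslander--Reiten formula for complexes of modules}, arXiv:math/0412085.

\bibitem[S]{S} S. Scherotzke, \emph{Finite and bounded Auslander--Reiten components in the derived category}, arXiv:0902.0518.

\bibitem[V]{V} D. Vossieck, \emph{The algebras with discrete derived category}, J. Algebra 243 (2001).

\end{thebibliography}
\end{document}
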